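\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\too}{\rightsquigarrow}
\newcommand{\ntoo}{\not\rightsquigarrow}
\newcommand{\eps}{\varepsilon}

\title{Oriented percolation in the $1/|x-y|^2$ model\\ by induction on the distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In long-range percolation on $\Z$, let nearest-neighbour edges be open with probability $p$, and edges of length $r\ge2$ with probability $1-e^{-\beta/r^2}$. Marchetti, Sidoravicius and Vares proved by multi-scale analysis that, for every $\beta>1$, the probability of oriented percolation tends to $1$ as $p\to1$. We give a short elementary proof that uses no block renormalisation. We show by induction on $n$ that $0$ fails to reach $n$ with probability at most $c(\beta)(1-p)$. This order in $1-p$ is optimal. The same induction proves the extension to the random-cluster model that those authors conjectured.
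\end{abstract}

\section{Introduction}

Fix $\beta>0$ and $p\in(0,1)$. Under $\PP$, the edges $\{x,y\}$ of the complete graph on $\Z$ are open independently, with probabilities
\begin{equation}\label{model}
p_{\{x,y\}}=\begin{cases}p&\text{if }|x-y|=1,\\ 1-e^{-\beta/|x-y|^2}&\text{if }|x-y|\ge2.\end{cases}
\end{equation}
Write $x\too y$ if there are sites $x=x_0<x_1<\dots<x_k=y$, $k\ge0$, with all edges $\{x_{i-1},x_i\}$ open. In particular $x\too x$. Write $0\too\infty$ if the oriented cluster
\[
C=\{y\ge0: 0\too y\}
\]
is infinite. Intervals of sites are understood as sets of integers, and an edge is \emph{inside} a set if both its endpoints belong to that set. The event $\{x\too y\}$ depends only on the edges inside $[x,y]$.

\paragraph{Known results.}
Newman and Schulman \cite{NS} proved that unoriented percolation occurs if $\beta>1$ and $p$ is close to $1$. They also proved oriented percolation for decay $r^{-s}$ with $s<2$, and left the case $s=2$ open. Aizenman and Newman \cite{AN} showed that there is no percolation for $\beta\le1$. Marchetti, Sidoravicius and Vares \cite[Theorem 1.1]{MSV} settled the oriented problem:
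\begin{equation}\label{msv}
\text{for every }\beta>1,\qquad \PP(0\too\infty)\longrightarrow1\quad\text{as }p\nearrow1 .
\end{equation}
Their proof is a multi-scale analysis in the style of Fr\"ohlich and Spencer \cite{FS}. It uses super-exponentially growing scales, blocks whose boundaries are adjusted according to the configuration, and recursively constructed paths whose density is tracked through the scales.

For the random-cluster model with cluster weight $\kappa>1$, unoriented percolation for all $\beta>1$ and $p$ close to $1$ is due to Imbrie and Newman \cite{IN}. Oriented percolation is obtained in \cite{MSV} for $\beta>\kappa$, by stochastic domination. The full range $\beta>1$ was announced in an early version of that paper (mp\_arc 05-221). The revised version states it as a conjecture, in Remark~2 after its Theorem~1.1.

The simplest earlier argument that we know in this area is due to Duminil-Copin, Garban and Tassion \cite{DGT}. It treats unoriented percolation, for both models, by renormalising the event that a block contains a dense cluster. Their introduction mentions that the method also applies to directed percolation, but the proofs in the arXiv text are for unoriented clusters. Amit \cite{Amit} recently gave a second-moment proof of oriented percolation for $s<2$, which does not cover $s=2$.

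\paragraph{What is new.}
Our main contribution is the proof, in Section~\ref{sec:proof}, of the following strengthening of \eqref{msv}.

\begin{theorem}\label{main}
For every $\beta>1$ there is $c=c(\beta)<\infty$ such that, for all $p\in(0,1)$,
\[
\sup_{n\ge1}\PP(0\ntoo n)\le c(1-p)\qquad\text{and}\qquad \PP(0\too\infty)\ge1-c(1-p).
\]
\end{theorem}

The order $1-p$ is optimal, because with probability $(1-p)e^{-\beta(\pi^2/6-1)}$ no open edge leaves $0$ to the right. In Section~\ref{sec:fk}, which is not needed for Theorem~\ref{main}, we prove the same bounds for the random-cluster model with any $\kappa>0$ and $\beta>1$. This proves the conjecture of \cite{MSV}. We know of no earlier proof of the linear bound or of this extension.

The idea is as follows. If $0\ntoo n$, there is a site $x$ such that $C$ is dense at every distance to the left of $x$ and sparse at every distance to the right. But the dense side sends many edges over $x$. Each of them starts a fresh oriented cluster, which by induction is likely to be dense. So such a site is unlikely to exist.

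Unlike the proofs in \cite{NS,MSV,DGT}, this argument has no good and bad blocks, no gluing of clusters, and no case distinction between one defect and several. It also loses no density from one scale to the next, so it needs no sequence of densities or of growing scale ratios. Its probabilistic tools are independence, Markov's inequality and a union bound.

Two ingredients are classical. Cutting a walk at its last maximum is the device behind Riesz's rising sun lemma and the fluctuation theory of random walks. The logarithmic estimate \eqref{H} for the edges leaving a dense set is a one-sided form of the estimate through which $\beta>1$ enters \cite{MSV,DGT}.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Choose $\delta\in(0,1/4)$ such that $\theta=1-2\delta$ satisfies $\beta\theta>1$. Then choose an integer $K>6/\delta$ so large that the first inequality below holds. Put $\eps=4K(1-p)$, and assume that $p$ is so close to $1$ that the second holds:
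\begin{equation}\label{const}
\Big(\frac{6}{\delta K}\Big)^{\beta\theta}\le\frac1{4K},\qquad\qquad \frac{\eps}{\delta}\le\frac1{4K}.
\end{equation}
We prove by induction on $n$ that $\PP(0\ntoo n)\le\eps$. This is trivial for $n=0$. Let $n\ge1$, and assume the bound for all smaller distances.

\paragraph{Step 1: find a site where $C$ turns from dense to sparse.}
Suppose that $n\notin C$. Let $x$ be the last point of $[0,n+1]$ at which
\[
S(m)=|C\cap[0,m)|-\theta m
\]
attains its maximum over $[0,n+1]$. Since $S(0)<S(1)$ and $S(n+1)<S(n)$, we have $1\le x\le n$. By the choice of $x$, both of the following events occur:
\begin{align*}
D_x&=\big\{\,|C\cap[x-r,x)|\ge\theta r\ \text{ for }r=1,\dots,x\,\big\},\\
E_x&=\big\{\,|C\cap[x,x+r)|<\theta r\ \text{ for }r=1,\dots,n+1-x\,\big\}.
\end{align*}
Hence $\PP(0\ntoo n)\le\sum_{x=1}^n\PP(D_x\cap E_x)$. On $D_x\cap E_x$, the case $r=1$ gives $x-1\in C$ and $x\notin C$, so the edge $\{x-1,x\}$ is closed.

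\paragraph{Step 2: a dense left side is likely to fill a window on the right.}
Fix a deterministic $x\in[1,n]$ and let $\ell_x=\min(x,n+1-x)$. Condition on the edges inside $[0,x)$. They determine the set $A=C\cap[0,x)$ and the event $D_x$. Suppose that $D_x$ occurs. For $R\in\{K,K^2,\dots\}$ with $R\le\ell_x$, define a window and its initial part by
\[
W_R=[x+R/K,\;x+R),\qquad Z_R=[x+R/K,\;x+\delta R].
\]
Call $z\in Z_R$ \emph{good} if $z\too y$ for at least $\theta R$ sites $y\in W_R$. Call $W_R$ \emph{filled} if an open edge joins $A$ to a good site of $Z_R$. In that case $|C\cap[x,x+R)|\ge\theta R$, so $E_x$ fails. We claim that
\begin{equation}\label{window}
\text{$W_R$ is unfilled with conditional probability at most $1/(2K)$.}
\end{equation}

First, fix $z\in Z_R$. The interval $[z,x+R)$ has between $(1-\delta)R$ and $R\le n$ sites. By the induction hypothesis and translation invariance, the expected number of these sites that $z$ does not reach is at most $\eps R$. If $z$ is not good, this number exceeds $\delta R$. By Markov's inequality,
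\begin{equation}\label{good}
\PP(z\text{ is not good})\le\eps/\delta .
\end{equation}

Next, consider the edges from $A$ to $Z_R$. If $f(1)\ge\dots\ge f(x)\ge f(x+1)=0$, then summation by parts and $D_x$ give
\[
\sum_{a\in A}f(x-a)=\sum_{r=1}^x\big(f(r)-f(r+1)\big)\,|A\cap[x-r,x)|\ \ge\ \theta\sum_{r=1}^xf(r).
\]
So for $z=x+t\in Z_R$,
\[
\sum_{a\in A}\frac1{(z-a)^2}\ge\theta\sum_{r=1}^x\frac1{(t+r)^2}\ge\theta\Big(\frac1{t+1}-\frac1x\Big).
\]
Sum this over the integers $t\in[R/K,\delta R]$. There are at most $R\le x$ of them, and $\sum_t\frac1{t+1}\ge\log\frac{\delta R}{R/K+1}\ge\log\frac{\delta K}2$. Therefore
\begin{equation}\label{H}
H:=\sum_{z\in Z_R}\sum_{a\in A}\frac{\beta}{(z-a)^2}\ \ge\ \beta\theta\Big(\log\frac{\delta K}2-1\Big)\ \ge\ \beta\theta\log\frac{\delta K}6 .
\end{equation}

The edges from $A$ to $Z_R$ have length at least $2$, so they are all closed with probability $e^{-H}$. If they are not all closed, let $z$ be the leftmost site of $Z_R$ joined to $A$ by an open edge. This site is chosen independently of the edges inside $W_R$, so \eqref{good} applies to it. Thus $W_R$ is unfilled with probability at most $e^{-H}+\eps/\delta$. By \eqref{H} and \eqref{const}, this proves \eqref{window}.

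\paragraph{Step 3: sum over $x$.}
The $\lfloor\log_K\ell_x\rfloor$ windows are disjoint and lie strictly to the right of $x$. Given $A$, whether $W_R$ is filled depends only on edges whose right endpoint is in $W_R$. So, under the conditioning of Step~2, these events are independent of each other and of the edge $\{x-1,x\}$. On $D_x\cap E_x$, that edge is closed and no window is filled. Hence
\[
\PP(D_x\cap E_x)\le(1-p)\,(2K)^{-\lfloor\log_K\ell_x\rfloor}.
\]
For each $m\ge0$, at most $2K^{m+1}$ sites $x\in[1,n]$ have $\lfloor\log_K\ell_x\rfloor=m$. Therefore
\begin{equation}\label{sum}
\PP(0\ntoo n)\le(1-p)\sum_{m\ge0}2K^{m+1}(2K)^{-m}=4K(1-p)=\eps ,
\end{equation}
which completes the induction.

Finally, $\PP(C\text{ is finite})=\lim_n\PP\big(C\subset[0,n)\big)\le\sup_n\PP(0\ntoo n)\le\eps$. The theorem follows with $c=16K^2/\delta$: if the second condition in \eqref{const} fails, then $c(1-p)>1$ and there is nothing to prove. \qed

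\section{The random-cluster model}\label{sec:fk}

We now allow edge weights $p_{\{x,y\}}=1-e^{-J(|x-y|)}$ with arbitrary $J(r)\in[0,\infty)$, and we write $p=1-e^{-J(1)}$. Fix $\kappa>0$. Let $V\subset\Z$ be finite, and let $\xi$ be a partition of $V$, called the boundary condition. The random-cluster measure on the edges inside $V$ is
\[
\mu_V^\xi(\omega)\ \propto\ \kappa^{k(\omega,\xi)}\prod_ep_e^{\omega_e}(1-p_e)^{1-\omega_e}.
\]
Here $k(\omega,\xi)$ is the number of unoriented open clusters after the sites in each class of $\xi$ have been identified.

\begin{theorem}\label{fk}
Let $\kappa>0$, $\beta>1$ and $r_0\ge2$. There is $c=c(\kappa,\beta,r_0)<\infty$ such that, if $J(r)\ge\beta/r^2$ for all $r\ge r_0$, then
\[
\mu_{[0,n]}^\xi(0\ntoo n)\le c(1-p)\qquad\text{for all $n\ge1$ and all $\xi$.}
\]
Consequently $\mu(0\too\infty)\ge1-c(1-p)$ for every weak limit $\mu$ of random-cluster measures in volumes increasing to $\Z$. In particular, this holds for the free and wired measures with weights \eqref{model} and any $\kappa\ge1$.
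\end{theorem}

We use the domain Markov property. Let $V'\subset V$ and condition on all edges that are not inside $V'$. Then the edges inside $V'$ have law $\mu_{V'}^{\xi'}$, where $\xi'$ records which sites of $V'$ are connected through $\xi$ and the conditioned edges. This holds because $k(\omega,\xi)-k(\omega|_{V'},\xi')$ does not depend on the edges inside $V'$.

The only other input is that closing all the edges between two connected sets creates at most one extra cluster. A closely related observation is used in \cite{DGT}. Put $Q=\max(\kappa,1)$.

\begin{lemma}\label{join}
Let $A,G\subset V$ be disjoint, and let $F$ be the set of edges between $A$ and $G$. Condition $\mu_V^\xi$ on all edges not in $F$. Suppose that each of $A$ and $G$ is contained in a single open cluster of the conditioned edges. Then all edges of $F$ are closed with conditional probability at most $Q\prod_{e\in F}(1-p_e)$.
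\end{lemma}

\begin{proof}
All configurations on $F$ with at least one open edge give the same number of clusters. The all-closed configuration gives that number or one more. So, with $\pi=\prod_{e\in F}(1-p_e)$, the probability equals $\gamma\pi/(\gamma\pi+1-\pi)$ for some $\gamma\in\{1,\kappa\}$. The denominator is at least $\min(\gamma,1)$, so the ratio is at most $Q\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fk}]
Keep $\delta$ and $\theta$ from Section~\ref{sec:proof}, and note that $\theta>1/2$. Put $\eps=4KQ(1-p)$, and replace the conditions \eqref{const} on $K$ and $p$ by
\begin{equation}\label{const2}
Qe^{\beta r_0}\Big(\frac6{\delta K}\Big)^{\beta\theta}\le\frac1{4K},\qquad\qquad\frac{Q\eps}\delta\le\frac1{4K}.
\end{equation}
We show by induction on $n$ that $\mu_{[0,n]}^\xi(0\ntoo n)\le\eps$ for all $\xi$. As before, this gives the first assertion for all $p$, now with $c=16K^2Q^2/\delta$. The case $n=0$ is trivial. Let $n\ge1$, write $\phi=\mu_{[0,n]}^\xi$, and let $\cF_y$ be the $\sigma$-field generated by the edges inside $[0,y)$.

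Step~1 is deterministic and is unchanged. With the definitions of Step~2, we claim that
\begin{equation}\label{window2}
\phi\big(W_R\text{ is unfilled}\,\big|\,\cF_{x+R/K}\big)\le\frac1{2K}\qquad\text{on }D_x .
\end{equation}
Condition on $\cF_{x+R/K}$, suppose that $D_x$ occurs, and let $\phi'$ denote conditional probability and expectation. Let $G\subset Z_R$ be the set of good sites. For $z\le y$ in $W_R$, the domain Markov property in $[z,y]$ and the induction hypothesis give $\phi'(z\ntoo y)\le\eps$. So, as in \eqref{good},
\begin{equation}\label{good2}
\phi'(z\notin G)\le\eps/\delta\qquad\text{for every }z\in Z_R .
\end{equation}

Put $h_z=\sum_{a\in A}J(z-a)$ and $H'=\sum_{z\in Z_R}h_z$. At most $r$ of the edges between $A$ and $Z_R$ have length $r$, so
\[
H'\ge H-\sum_{1\le r<r_0}r\cdot\frac{\beta}{r^2}\ge H-\beta r_0 .
\]
By \eqref{H} and \eqref{const2}, $Qe^{-H'}\le1/(4K)$, and in particular $H'>0$. Define
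\[
U=\frac1{H'}\sum_{z\in G}h_z .
\]
Then $0\le U\le1$, and \eqref{good2} gives $\phi'[1-U]\le\eps/\delta$.

The set $A$ is connected by open edges inside $[0,x)$. Since $\theta>1/2$ and $|W_R|<R$, any two good sites reach a common site of $W_R$. So $G$ is contained in a single open cluster of the edges inside $W_R$. Condition further on the edges inside $W_R$, which fixes $G$, and apply Lemma~\ref{join} to $A$ and $G$. Averaging gives
\[
\phi'(W_R\text{ is unfilled})\le Q\,\phi'\big[e^{-H'U}\big]\le Q\big(e^{-H'}+\phi'[1-U]\big)\le\frac1{2K}.
\]
The middle inequality follows from the convexity bound $e^{-H'U}\le Ue^{-H'}+(1-U)$. This proves \eqref{window2}.

Now $D_x\in\cF_x$. The event that $\{x-1,x\}$ is closed belongs to $\cF_{x+1}$. By Lemma~\ref{join} applied to two single sites, its conditional probability given $\cF_x$ is at most $Q(1-p)$. The event that $W_R$ is filled belongs to $\cF_{x+R}$. Conditioning successively from left to right and using \eqref{window2}, we obtain
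\[
\phi(D_x\cap E_x)\le Q(1-p)\,(2K)^{-\lfloor\log_K\ell_x\rfloor}.
\]
Summing over $x$ as in \eqref{sum} gives $\phi(0\ntoo n)\le4KQ(1-p)=\eps$. This completes the induction.

By the domain Markov property, the bound on the probability of $\{0\ntoo n\}$ holds in every volume containing $[0,n]$, whatever the boundary condition. This event depends on finitely many edges, so the bound passes to any weak limit $\mu$. Finally, $\mu(C\text{ is finite})\le\sup_n\mu(0\ntoo n)\le c(1-p)$.
\end{proof}

\end{document}
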